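# The Price of Unbiased Estimation in Adaptive Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider point estimation after a trial whose sample size $N$ follows an arbitrary prespecified rule, such as group sequential monitoring or unblinded sample size recalculation. The standard unbiased estimator can be less precise than the sample mean by an unbounded factor. We show that the bias can nevertheless always be removed at a bounded price. For normal data, a stepwise Rao–Blackwell estimator is exactly unbiased, and its mean squared distance from the sample mean is at most $2\sigma^2E(1/N)$, for every design and every value of the mean. No unbiased estimator can bring this constant below 1. Averaged over increasingly diffuse priors, its mean squared error is within a factor tending to 3 of that of any estimator, biased or not. We obtain corresponding bounds for unknown distributions, for U-statistics and for estimation conditional on an interim decision. The upper bounds come from one inequality for reverse martingales, in which the constant 2 is sharp.

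## 1 Introduction

Interim analyses that stop a trial or change its size are now routine, and they bias the usual estimate of the treatment effect. The review by Robertson et al. (2023) describes the main obstacle to removing this bias: unbiased estimators tend to have a larger mean squared error (MSE) than the naive one. How much larger has mostly been studied numerically, one design at a time. Shin et al. (2021) ask in general whether the sample mean can be debiased when the rule of the experiment is known, and what this does to its risk, without parametric assumptions or asymptotics.

In this article we answer that question for adaptive sample sizes. For every design there is an explicit, exactly unbiased estimator that differs from the sample mean by about one standard error in mean square. The bound does not depend on the number of looks, the shape of the boundaries or the range of sample sizes.

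Unbiased sequential estimation goes back to Girshick et al. (1946) and Blackwell (1947), who conditioned an estimate from the first observations on the final sufficient statistic. Ferebee (1983) treated Brownian motion and Emerson and Fleming (1990) group sequential tests. Liu and Hall (1999) and Liu et al. (2006) showed that a minimum variance unbiased estimator need not exist, and characterised Blackwell's estimator among those that do not depend on future analyses. Liu et al. (2002) and Kunzmann and Kieser (2017) applied the construction to sample size recalculation. As far as we know, none of these estimators has had a precision guarantee relative to the sample mean that is uniform over designs. The risk bounds of Berckmoes et al. (2017) and Shin et al. (2021) concern the biased sample mean itself.

Conditionally unbiased estimators were derived by Cohen and Sackrowitz (1989) for treatment selection and by Broberg and Miller (2017) for recalculation with a few possible sample sizes. Broberg and Miller note that their estimator discards Stage 1 when the recalculation rule becomes continuous. They also leave open the case where the sample size depends on the interim variance.

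In contrast to these constructions, we apply the Rao–Blackwell step repeatedly, each time conditioning only on the current sufficient statistic and on the trial not having stopped. For classical group sequential designs this recovers Blackwell's estimator and supplies a general bound for it. For sample size recalculation it gives a different estimator, which can be better by an unbounded factor.

Two ideas in the proof come from elsewhere. Read backwards in time, our correction is related to the drift of a martingale after a last passage time (Barlow, 1978; Jeulin and Yor, 1978). Entropy duality was used to bound selection bias by Russo and Zou (2016) and Shin et al. (2021). The new point is that the bias can be *cancelled*, for all parameter values at once, by a statistic of controlled size.

Section 2 gives the setting. Section 3 introduces the estimator and the main results, and Section 4 compares it with all other estimators. Section 5 contains extensions, Section 6 an application and Section 7 a discussion. Proofs are in Appendix A.

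## 2 Background

### 2.1 General setting

Let $X_1,X_2,\dots$ be independent and identically distributed with mean $\mu$ and finite variance $\sigma^2$. Write $S_t=X_1+\dots+X_t$ and $Y_t=S_t/t$. A *design* is an almost surely finite sample size $N\ge n_1$ such that $\{N\le t\}$ is a known function of $X_1,\dots,X_t$. It may also depend on an observed variable $Z$ independent of the $X_i$, such as a randomisation. The naive estimator is $Y_N$. In the *normal model*, meaning normal data with known variance, it is the maximum likelihood estimator (MLE).

Let $V_t$ be a symmetric function of $X_1,\dots,X_t$ that is sufficient at the fixed sample size $t$, and such that $V_{t+1}$ is a function of $(V_t,X_{t+1})$. We use

- $V_t=S_t$ in the normal model;
- the sample mean and variance for normal data with unknown variance;
- the unordered sample when nothing is assumed about the distribution.

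If $Z$ is present, we append it to $V_t$.

The $\sigma$-fields $\mathcal G_t=\sigma(V_t,X_{t+1},X_{t+2},\dots)$ decrease. For a function of $(Z,X_1,\dots,X_t)$, conditioning on $\mathcal G_t$ is the same as conditioning on $V_t$. We consider fixed-sample unbiased estimators $T_t$ of a parameter $\theta$ that are functions of $V_t$ and form a reverse martingale:
$$E(T_t\mid\mathcal G_{t+1})=T_{t+1}.\tag{1}$$
Unless stated otherwise, $T_t=Y_t$ and $\theta=\mu$.

We write $N\wedge n=\min(N,n)$, $E(\xi;A)=E(\xi 1_A)$ and $E(\xi\mid V,A)=E(\xi1_A\mid V)/P(A\mid V)$.

### 2.2 The classical Rao–Blackwell estimator

Blackwell's estimator is $\hat\mu_B=E(Y_{n_1}\mid N,V_N)$. Its weakness is that $N$ may reveal the first-stage data. Take the normal model and the design of Broberg and Miller (2017), with $n_1<n_0<n_{\max}$:
$$N=\begin{cases}n_1,&Y_{n_1}\le c_1,\\ n_{\max},&c_1<Y_{n_1}\le c_2,\\ n_0,&Y_{n_1}>c_2.\end{cases}\tag{2}$$
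At $\mu=c_2$ the value of $N$ determines the sign of $Y_{n_1}-\mu$. Hence
$$\operatorname{Var}(\hat\mu_B)\ge (E|Y_{n_1}-\mu|)^2=\frac{2\sigma^2}{\pi n_1},\tag{3}$$
however large the second stage is. Averaging the stages with predetermined weights is no remedy, because the trial may stop after Stage 1.

## 3 Unbiased estimation after an arbitrary stopping rule

### 3.1 The stepwise Rao–Blackwell estimator

Define
$$\delta_{n_1}=T_{n_1},\qquad \delta_{t+1}=E(\delta_t\mid V_{t+1},\,N>t),\tag{4}$$
and report $\delta_N$. Where $P(N>t\mid V_{t+1})=0$, put $\delta_{t+1}=T_{t+1}$; this almost surely does not occur on $\{N>t\}$.

By sufficiency, $\delta_t$ is a function of $V_t$ free of unknown parameters. It depends on the design only through decisions before time $t$. If $N$ takes no value strictly between $s$ and $t$, the steps combine into $\delta_t=E(\delta_s\mid V_t,N>s)$. So only one step is needed per possible sample size.

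The recursion conditions on $N>t$ even when the design has already fixed $N$. Forgetting the planned size in this way is what avoids (3).

**Proposition 1.**

(i) If the decision to stop at time $t$, once $t$ is reached, is a function of $V_t$, then $\delta_N=E(T_{n_1}\mid N,V_N)$.

(ii) Suppose every $V_t$ is complete. If $\delta'_t$ are functions of $V_t$ such that $\delta'_{N\wedge n}$ is unbiased for every $n\ge n_1$, then $\delta'_N=\delta_N$ almost surely.

By (i), the bounds below apply in particular to the estimators of Girshick et al. and of Emerson and Fleming. Part (ii) carries the truncation criterion of Liu and Hall (1999) over to general designs.

### 3.2 The size of the correction

The main theorem uses only (1). It does not even require $N$ to be a stopping time.

**Theorem 1.** Let $(\mathcal G_t)_{t\ge n_1}$ be decreasing $\sigma$-fields. Let $T_t$ be $\mathcal G_t$-measurable, square integrable random vectors with mean $\theta$ that satisfy (1). Let $N\ge n_1$ be any finite random index, and define $\delta_t$ by (4) with $\mathcal G_{t+1}$ in place of $V_{t+1}$. Put $d_t=T_t-T_{t+1}$, and let $w_t$ be either

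(a) $w_t=\tfrac23E(|d_t|^2\mid\mathcal G_{t+1})+\tfrac13|d_t|^2$, or

(b) a $\mathcal G_{t+1}$-measurable variable with $E(e^{\lambda\cdot d_t}\mid\mathcal G_{t+1})\le e^{w_t|\lambda|^2/2}$ for all $\lambda$.

Then, for $n_1\le n\le\infty$:

(i) $E\,\delta_{N\wedge n}=\theta$;

(ii) $E|\delta_{N\wedge n}-\theta|^2$ is non-increasing in $n$;

(iii) $\displaystyle E|\delta_{N\wedge n}-T_{N\wedge n}|^2\le 2E\sum_{N\le t<n}w_t.$

To interpret (iii), take (a), $n=\infty$ and a consistent $T_t$. If $N$ were independent of the data, the right side would be exactly twice the MSE of $T_N$. For the mean we obtain explicit bounds.

**Theorem 2.** For every design, $\delta_N$ is unbiased for $\mu$, and the following hold for $n_1\le n\le\infty$.

(i) In the normal model, for every $\mu$,
$$E(\delta_{N\wedge n}-Y_{N\wedge n})^2\le 2\sigma^2E\Big(\frac1N-\frac1n\Big)^+.\tag{5}$$

(ii) Suppose $V_t$ determines the sample mean and variance, and put $\tilde\sigma_t^2=t^{-1}\sum_{i\le t}(X_i-\mu)^2$. For every distribution with finite variance,
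$$E(\delta_{N\wedge n}-Y_{N\wedge n})^2\le E\Big\{\frac{4\sigma^2+(2+1/N)\tilde\sigma_N^2}{3N};\,N<n\Big\}.\tag{6}$$

The right side of (6) is close to $2\sigma^2E(1/N)$ when $N$ is large and $\tilde\sigma^2_N$ is close to $\sigma^2$. In the normal model, taking $n=\infty$ gives
$$\operatorname{Var}(\delta_N)^{1/2}\le \operatorname{MSE}(Y_N)^{1/2}+\{2\sigma^2E(1/N)\}^{1/2}.$$

### 3.3 Conditional estimation

Often an estimate is used only if some first-stage event $A$ occurs, such as passing a futility analysis. Let $A$ be determined by $(Z,X_1,\dots,X_{n_1})$ and have positive probability. Suppose that $N\ge n_0>n_1$ on $A$, and put $k=n_0-n_1$. Define
$$\delta^A_{n_0}=E(X_{n_1+1}\mid V_{n_0},A),\qquad \delta^A_{t+1}=E(\delta^A_t\mid V_{t+1},A,N>t).$$
The starting value is the usual conditional Rao–Blackwell estimator for the fixed total size $n_0$.

**Theorem 3.** For every design and every distribution with finite variance,
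$$E(\delta^A_N\mid A)=\mu,\qquad \operatorname{Var}(\delta_N^A\mid A)\le\operatorname{Var}(\delta^A_{n_0}\mid A)\le\sigma^2/k.$$
In the normal model,
$$E\{(\delta^A_N-Y_N)^2\mid A\}\le2\sigma^2\Big\{E\Big(\frac1N\,\Big|\,A\Big)+\frac{1-P(A)}{k\,P(A)}\Big\}.\tag{7}$$
In the setting of Theorem 2(ii),
$$E\{(\delta^A_N-Y_N)^2;A\}\le E\Big\{\frac{4\sigma^2+(2+1/N)\tilde\sigma_N^2}{3N};A\Big\}+2E(W;A^c),\tag{8}$$
where $W\ge0$ has mean $\sigma^2/k$ and does not depend on $A$ or $N$.

This addresses both difficulties raised by Broberg and Miller. We condition on the decision $A$ and correct for the sample size within $A$, without conditioning on it. The rule may then be a continuous function of the interim mean and variance, and the estimator remains exactly unbiased given $A$. When $A$ is likely, (7) shows that it stays near the MLE, so Stage 1 is retained.

For treatment selection, let $Z$ contain the first-stage data of the competing arms and let $A$ be the selection of the present arm. Theorem 3 then extends the Cohen–Sackrowitz estimator to arbitrary later monitoring of that arm.

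## 4 Comparison with other estimators

### 4.1 Finite samples

The next result shows that $\sigma^2E(1/N)$ is the right benchmark for all estimators, including bias-adjusted, median unbiased and shrinkage estimators. We assume that $Z$, if present, has a known distribution.

**Theorem 4.** Consider any design in the normal model. Let $\pi$ be a positive, continuously differentiable probability density with $|\pi'/\pi|\le\varepsilon\sqrt{n_1}/\sigma$, where $\varepsilon<2$. Then every estimator $\hat\mu$ satisfies
$$\int\operatorname{Var}_\mu(\delta_N)\,\pi(\mu)\,d\mu\le\Big\{1+\Big(\frac{\sqrt2+\varepsilon}{1-\varepsilon/2}\Big)^2\Big\}\int E_\mu(\hat\mu-\mu)^2\,\pi(\mu)\,d\mu.$$

The factor tends to 3 as $\varepsilon\to0$, uniformly over designs. In the other direction, a correction of the order in (5) cannot be avoided.

**Theorem 5.** Consider the normal model with $n_1=1$.

(i) For each $C<1$ there is a bounded design in which every unbiased estimator $\hat\mu$ satisfies $E_0(\hat\mu-Y_N)^2>C\sigma^2E_0(1/N)$.

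(ii) For each $C<2$ there is a bounded random index $N$ for which the same holds. Hence the constant 2 in Theorem 1 is the best possible.

### 4.2 Asymptotic efficiency

The price disappears when early stopping is rare. Let $R_n$ be the right side of (5) or (6), as appropriate. Theorem 1(ii) and the triangle inequality give, for every $n\ge n_1$,
$$\operatorname{Var}(\delta_N)^{1/2}\le\Big[\frac{\sigma^2}{n}+E\{(Y_N-\mu)^2;N<n\}\Big]^{1/2}+R_n^{1/2}.\tag{9}$$

**Corollary.** In either setting of Theorem 2, consider a sequence of designs with nominal size $n\to\infty$. Suppose that for each $\eta\in(0,1)$,
$$E\{(Y_N-\mu)^2+(\sigma^2+\tilde\sigma_N^2)/N;\;N<\eta n\}=o(1/n).$$
Then $\limsup n\operatorname{Var}(\delta_N)\le\sigma^2$.

To see this, apply (9) at $\max(n_1,\lceil\eta n\rceil)$ and let $\eta\uparrow1$. For bounded data the condition holds if $P(N<\eta n)=o(1/n)$. If also $E(N)/n\to1$, the estimator asymptotically attains the information bound $\sigma^2/E(N)$ of Wolfowitz (1947) while being exactly unbiased.

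In design (2) with $\mu=c_2$, (9) at $n=n_0$ gives $\operatorname{Var}(\delta_N)\le\sigma^2/n_0+o(1)$ as $c_1\to-\infty$. By (3), Blackwell's estimator is then worse by a factor of at least $2n_0/(\pi n_1)$ in the limit, which can be arbitrarily large.

## 5 Extensions

**Several arms or endpoints.** Let $X_i$ be a normal vector with known nonsingular covariance $\Sigma$, for example one block of patients allocated in a fixed ratio. The stopping rule may use all coordinates. Apply Theorem 1 to $T_t=\Sigma^{-1/2}Y_t$, for which (b) holds with $w_t=1/\{t(t+1)\}$. This gives
$$E\{(\delta_N-Y_N)^{\top}\Sigma^{-1}(\delta_N-Y_N)\}\le2E(1/N),$$
whatever the dimension. Without normality, let $V_t$ be the unordered sample of vectors. Then (6) holds, with the same proof, for the mean of any square integrable scalar function of $X_i$.

**U-statistics.** Let $T_t$ be a U-statistic of degree $r\le n_1$ whose kernel takes values in an interval of length $\ell$, and let $V_t$ be the unordered sample. Given $\mathcal G_{t+1}$, the possible values of $T_t$ are the leave-one-out values, and any two differ by at most $r\ell/t$. Hoeffding's lemma gives (b) with $w_t=r^2\ell^2/(4t^2)$. Since $\sum_{t\ge N}t^{-2}\le 1/(N-\tfrac12)$,
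$$E(\delta_N-T_N)^2\le r^2\ell^2E\{1/(2N-1)\}.$$
The case $r=\ell=1$ covers every binomial sampling plan that terminates almost surely.

**Computation.** The estimator can be simulated by running the stopping rule on pseudo-data. Start from $\tilde V_N=V_N$. Given $\tilde V_{t+1}$, draw samples of size $t+1$ from the conditional law given $V_{t+1}=\tilde V_{t+1}$, until one is found on which the design continues beyond $t$. In the nonparametric case these samples are random permutations. Let $\tilde V_t$ be the summary of the first $t$ values of the accepted sample. On reaching $n_1$, return $T_{n_1}$ evaluated at $\tilde V_{n_1}$.

**Proposition 2.** Let $N\le n_{\max}$. The average of $B$ independent runs is exactly unbiased, has conditional mean $\delta_N$ given the data, and has variance at most $\operatorname{Var}(\delta_N)+\operatorname{Var}(T_{n_1})/B$. The expected number of pseudo-samples per run, averaged over the data, is at most $n_{\max}-n_1$.

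## 6 Application in a schizophrenia trial

Broberg and Miller (2017) analyse a relapse trial through a normal approximation to minus the log hazard ratio, with $\sigma^2=4$ and events counted as observations. The interim analysis is at $n_1=45$. The trial ends at $n_0=61$ if the interim estimate falls outside $(c_1,c_2]=(-0.848,0.848]$, and at $n_{\max}=90$ otherwise.

No stop is possible before $n_0$, so $\delta_N=Y_{n_0}$ when $N=n_0$. When $N=n_{\max}$, put
$$y=Y_{n_{\max}},\quad b^2=\sigma^2\Big(\frac1{n_0}-\frac1{n_{\max}}\Big),\quad s^2=\sigma^2\Big(\frac1{n_1}-\frac1{n_{\max}}\Big),\quad z_i=\frac{c_i-y}{s}.$$
Normal regression and the mean of a truncated normal distribution give
$$\delta_N=E(Y_{n_0}\mid Y_{n_{\max}}=y,\;c_1<Y_{n_1}\le c_2)=y+\frac{b^2}{s}\,\frac{\phi(z_1)-\phi(z_2)}{\Phi(z_2)-\Phi(z_1)}.$$
This correction is the fraction $b^2/s^2=29/61$ of Blackwell's.

The actual trial stopped at 61 events. Within the normal approximation, the unbiased estimate is therefore the MLE itself, corresponding to a hazard ratio of 0.13.

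Broberg and Miller also consider a borderline stop with $Y_{45}=Y_{61}=0.87$. There $\delta_N=0.87$, whereas Blackwell's estimator gives 0.98. Their estimator, which is unbiased conditionally on stopping, gives 0.57.

## 7 Discussion

With an adaptive sample size, exact unbiasedness costs at most a universal constant in the sense of Theorems 2 and 4. It costs asymptotically nothing when the sample size is stable. The unbounded losses of the classical estimator under recalculation come from conditioning on the planned sample size, and can be avoided.

We have not determined the best constant in (5) over genuine stopping rules. It lies between 1 and 2, and sharpness of 2 is proved only for general random indices. We also do not claim that the factor 3 in Theorem 4 is optimal.

The bounds average over the outcomes of the trial. In a single long trial, the correction may exceed the realised standard error, since it offsets the bias of trials that would have stopped early. The stopping rule must be known up to the time at which the trial ends. Response-adaptive allocation is not covered, and time-to-event data are covered only through the normal approximation.

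## Appendix A: Proofs

### A.1 Two lemmas

For $u\in[0,1]$ let $\psi(u)=-(1-u)\log(1-u)$, with $\psi(1)=0$. Define
$$\kappa(u)=u^2/\psi(u)\quad(0<u<1),\qquad\kappa(0)=0,\qquad\kappa(1)=\infty.$$
We use the convention $\infty\cdot0=0$.

**Lemma 1.** If $0\le u\le u'\le1$, then $\kappa(u)+(u'-u)\le\kappa(u')$.

*Proof.* With $x=-\log(1-u)$ we have $\kappa=2(\cosh x-1)/x=x+x^3/12+\cdots$, a series with nonnegative coefficients. So $\kappa$ is continuous at 0, and $d\kappa/du=e^x\,d\kappa/dx\ge1$. ∎

**Lemma 2.** Let $U$ be a random variable in $[0,1]$. Let $M$ and $D$ be random vectors with $E(U|M|^2)<\infty$, $E|D|^2<\infty$ and $ED=0$. Let $w$ be either

(a) $w=\frac23E|D|^2+\frac13|D|^2$, or

(b) a constant with $Ee^{\lambda\cdot D}\le e^{w|\lambda|^2/2}$ for all $\lambda$.

Put $q=EU$ and $m=E\{U(M+D)\}/q$, with $m=0$ if $q=0$. Then
$$\kappa(q)|m|^2\le E\{\kappa(U)|M|^2\}+2E\{(1-U)w\}.$$

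*Proof.* Write $J=1-U$, $j=1-q$ and
$$H=E(J\log J)-j\log j=\psi(q)-E\psi(U)\ge0.$$
We first show that, for every vector $h$,
$$2E(U\,h\cdot D)\le|h|^2H+2E(Jw).\tag{10}$$
The left side vanishes if $h=0$ or $j=0$, so assume neither holds. Since $ED=0$, the left side equals both $-2E(J\,h\cdot D)$ and $-2E\{(J-j)\,h\cdot D\}$.

In case (b), use the entropy duality inequality $E(JG)\le H+j\log Ee^{G}$ with $G=-2h\cdot D/|h|^2$. Then $\log Ee^G\le2w/|h|^2$, and multiplying by $|h|^2$ gives (10).

In case (a), use the inequality familiar from the proof of Pinsker's inequality,
$$2(x+2)(x\log x-x+1)\ge3(x-1)^2\qquad(x\ge0).$$
It holds because the difference and its derivative vanish at 1, and its second derivative is $4(\log x+1/x-1)\ge0$. Taking $x=J/j$ gives
$$E\,\frac{3(J-j)^2}{2(2j+J)}\le H.$$
Also, by the arithmetic–geometric mean inequality,
$$2|J-j||h||D|\le|h|^2\,\frac{3(J-j)^2}{2(2j+J)}+\frac23(2j+J)|D|^2.$$
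The last term has expectation $2E(Jw)$. This proves (10).

Next, pointwise,
$$2U\,h\cdot M\le\kappa(U)|M|^2+|h|^2\psi(U).$$
For $0<U<1$ this follows from $\kappa\psi=U^2$, and at the endpoints it follows from the conventions. Take expectations and add (10). The terms $E\psi(U)$ cancel, leaving
$$2q\,h\cdot m-|h|^2\psi(q)\le E\{\kappa(U)|M|^2\}+2E(Jw).$$
The supremum of the left side over $h$ is $\kappa(q)|m|^2$, also when $q=0$ or $q=1$. ∎

### A.2 Proof of Theorem 1

By (4) and the conditional Jensen inequality,
$$E(\delta_{t+1};N>t)=E(\delta_t;N>t),\qquad E(|\delta_{t+1}-\theta|^2;N>t)\le E(|\delta_t-\theta|^2;N>t).$$
Inductively, all these quantities are finite. The variables $\delta_{N\wedge(t+1)}$ and $\delta_{N\wedge t}$ differ only on $\{N>t\}$, where they equal $\delta_{t+1}$ and $\delta_t$. This proves (i) and (ii) for finite $n$. The sequence $\delta_{N\wedge n}$ is bounded in $L^2$ and converges almost surely to $\delta_N$. Uniform integrability and Fatou's lemma give the case $n=\infty$.

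For (iii), put
$$m_t=\delta_t-T_t,\qquad u_t=P(N>t\mid\mathcal G_t),\qquad q_t=P(N>t\mid\mathcal G_{t+1}),$$
with $q_{n_1-1}=1$. Then $q_t=E(u_t\mid\mathcal G_{t+1})$. Since $m_t$ and $d_t$ are $\mathcal G_t$-measurable, (4) becomes
$$q_t\,m_{t+1}=E\{u_t(m_t+d_t)\mid\mathcal G_{t+1}\}.$$
Define $F_t=E\{\kappa(q_{t-1})|m_t|^2\}$. We have $F_{n_1}=0$ because $m_{n_1}=0$.

Since $q_{t-1}-u_t=P(N=t\mid\mathcal G_t)$, Lemma 1 gives
$$E\{\kappa(u_t)|m_t|^2\}+E(|m_t|^2;N=t)\le F_t.\tag{11}$$
Apply Lemma 2 to a regular conditional distribution of $(U,M,D)=(u_t,m_t,d_t)$ given $\mathcal G_{t+1}$, and take expectations. As $w_t$ is $\mathcal G_t$-measurable, $E\{(1-u_t)w_t\}=E(w_t;N\le t)$. Therefore
$$F_{t+1}\le E\{\kappa(u_t)|m_t|^2\}+2E(w_t;N\le t).\tag{12}$$
All terms are nonnegative, so (11), (12) and induction yield
$$F_n+E(|m_N|^2;N<n)\le2\sum_{t=n_1}^{n-1}E(w_t;N\le t).$$
Finally, $\kappa(q)\ge q$ by Lemma 1, so $F_n\ge E(|m_n|^2;N\ge n)$. This is (iii) for finite $n$, and Fatou's lemma gives $n=\infty$. ∎

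### A.3 Proof of Theorem 2

Unbiasedness is Theorem 1(i). In the normal model, $d_t$ is $N(0,\sigma^2/\{t(t+1)\})$ and independent of $\mathcal G_{t+1}$. So (b) holds with $w_t=\sigma^2\{1/t-1/(t+1)\}$, and the sum telescopes to (5).

For (6), take $\mu=0$ and use (a). We have
$$d_t=\frac{Y_t-X_{t+1}}{t+1}=\frac{Y_{t+1}-X_{t+1}}{t}.$$
By symmetry,
$$v_t:=E(d_t^2\mid\mathcal G_{t+1})=\frac{\sum_{i\le t+1}X_i^2-S_{t+1}^2/(t+1)}{t^2(t+1)}.$$
Let $\mathcal F_l=\sigma(Z,X_1,\dots,X_l)$ and $Q=\sum_{i\le l}X_i^2=l\tilde\sigma_l^2$. For $t\ge l$, independence gives
$$E(d_t^2\mid\mathcal F_l)=\frac{S_l^2+(t^2+t-l)\sigma^2}{t^2(t+1)^2},\qquad E(v_t\mid\mathcal F_l)=\frac{(t+1)Q-S_l^2+t(t+1-l)\sigma^2}{t^2(t+1)^2}.$$
Hence
$$3E(w_t\mid\mathcal F_l)=\frac{(2t+2)Q-S_l^2+\{3t(t+1)-l(2t+1)\}\sigma^2}{t^2(t+1)^2}.$$
Telescoping gives
$$\sum_{t\ge l}\frac1{t(t+1)}=\frac1l,\qquad\sum_{t\ge l}\frac{2t+1}{t^2(t+1)^2}=\frac1{l^2},\qquad\sum_{t\ge l}\frac1{t^2(t+1)^2}\le\frac1{3l^3},$$
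where the last bound uses $t^{-3}-(t+1)^{-3}\ge3t^{-2}(t+1)^{-2}$. Dropping the term $-S_l^2$, we obtain
$$2\sum_{t\ge l}E(w_t\mid\mathcal F_l)\le\frac23\Big(\frac Q{l^2}+\frac Q{3l^3}+\frac{2\sigma^2}l\Big)\le\frac{4\sigma^2+(2+1/l)\tilde\sigma_l^2}{3l}.\tag{13}$$
Since $\{N=l\}\in\mathcal F_l$, summing over $l<n$ and applying Theorem 1(iii) proves (6). ∎

### A.4 Proof of Theorem 3

Under $P(\cdot\mid A)$, the sequence $E(X_{n_1+1}\mid\mathcal G_t,A)$, $t\ge n_0$, is a reverse martingale. Its mean is $\mu$ because $X_{n_1+1}$ is independent of $A$. Its recursion (4) is the one defining $\delta^A$. Theorem 1(i) and (ii) give conditional unbiasedness and the first variance inequality.

Let $\bar X$ be the mean of $X_{n_1+1},\dots,X_{n_0}$. By symmetry, $\delta^A_{n_0}=E(\bar X\mid V_{n_0},A)$. This gives the second variance inequality.

Now reorder the observations so that $X_{n_1+1},\dots,X_{n_0}$ come first, followed by $X_1,\dots,X_{n_1}$ and then the rest. Denote the resulting quantities by primes. For $t\ge n_0$, we have $Y'_t=Y_t$ and $\mathcal G'_t=\mathcal G_t$. Put $N'=k$ on $A^c$ and $N'=N$ on $A$, and apply Theorem 1 under $P$ with starting index $k$. This is allowed although $N'$ need not be a stopping time in the new order.

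For $k\le t<n_0$ we have $\{N'>t\}=A$, so $\delta'_{n_0}=E(\bar X\mid V_{n_0},A)=\delta^A_{n_0}$. For $t\ge n_0$ we have $\{N'>t\}=A\cap\{N>t\}$. Thus $\delta'_{N'}=\delta^A_N$ on $A$, and
$$E\{(\delta_N^A-Y_N)^2;A\}\le2E\Big(\sum_{t\ge N}w_t;A\Big)+2E(W;A^c),\qquad W=\sum_{t\ge k}w'_t.$$
In the normal model, choice (b) makes the two sums $\sigma^2/N$ and $\sigma^2/k$, which gives (7). With choice (a), $EW=\sum_{t\ge k}E(d_t'^2)=\sigma^2/k$. Applying (13) on $A\cap\{N=l\}\in\mathcal F_l$ gives (8). ∎

### A.5 Proof of Theorem 4

Let $\mu$ have prior $\pi$, and put $s=\sigma/\sqrt N$ and $\rho=\pi'/\pi$. Then $s|\rho|\le\varepsilon$. Whatever the stopping rule, the posterior density is proportional to $\pi(\mu)\exp\{-(\mu-Y_N)^2/(2s^2)\}$. Since $\pi$ grows at most exponentially, integration by parts gives, for affine $g$,
$$E\{(\mu-Y_N)g(\mu)\mid\text{data}\}=s^2E\{g'(\mu)+g(\mu)\rho(\mu)\mid\text{data}\}.$$
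Let $\bar\mu$ be the posterior mean and $rs$ the posterior standard deviation. The choice $g=1$ gives $|\bar\mu-Y_N|\le\varepsilon s$. The choice $g=\mu-\bar\mu$ and the Cauchy–Schwarz inequality give $r^2\ge1-\varepsilon r$, so $r\ge1-\varepsilon/2$.

Every estimator therefore has Bayes risk at least
$$R^*=E(r^2s^2)\ge(1-\varepsilon/2)^2E(s^2).$$
The Bayes risk of $\delta_N$ is $R^*+E(\delta_N-\bar\mu)^2$. By (5) and the triangle inequality, $E(\delta_N-\bar\mu)^2\le(\sqrt2+\varepsilon)^2E(s^2)$. Combining these bounds proves the theorem. ∎

### A.6 Proof of Theorem 5

Take $\sigma=1$ and $\mu=0$. Every unbiased $\hat\mu$ has $E(\hat\mu-Y_N)^2\ge(EY_N)^2$, so it suffices to find a large bias.

(i) Let $N$ be the first $t$ with $S_t\ge a$, where $a>0$. Then $Y_N\ge a/N$, so
$$(EY_N)^2/E(1/N)\ge E(a^2/N).$$
By Donsker's theorem, as $a\to\infty$, $a^2/N$ converges in law to the reciprocal of the Brownian hitting time of 1. This reciprocal is $\chi^2_1$, so $\liminf E(a^2/N)\ge1$. Since $\sup_t|Y_t|$ is integrable, truncating $N$ at a large $n$ changes the ratio arbitrarily little.

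(ii) Suppose $EY_N\le\{C\,E(1/N)\}^{1/2}$ for all bounded random indices. Let $N$ maximise $Y_t-c/t$ over $t\le n$, where $c>0$. Since $\sqrt{Cx}-cx\le C/(4c)$, letting $n\to\infty$ gives
$$E\sup_{t\ge1}c\,(Y_t-c/t)\le C/4.$$
The process $c(Y_t-c/t)$ has the law of $B_v-v$ at the points $v=c^2/t$, where $B$ is a standard Brownian motion. These points accumulate at 0, so the supremum is nonnegative. They also become dense in $[0,\infty)$ as $c\to\infty$. Fatou's lemma yields
$$C/4\ge E\sup_{v\ge0}(B_v-v)=1/2,$$
because this supremum is exponential with rate 2. Hence $C\ge2$. ∎

### A.7 Proofs of the propositions

*Proposition 1(i).* We show by induction that
$$E(T_{n_1}1_{\{N\ge t\}}\mid\mathcal G_t)=\delta_t\,P(N\ge t\mid\mathcal G_t).$$
This is clear at $t=n_1$. By assumption, $\{N>t\}=\{N\ge t\}\cap\{V_t\in C_t\}$ for some set $C_t$. Multiplying the identity by $1\{V_t\in C_t\}$ and conditioning on $\mathcal G_{t+1}$ gives the identity for $t+1$. Multiplying it by $1\{V_t\notin C_t\}$ gives the assertion on $\{N=t\}$.

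*Proposition 1(ii).* Completeness gives $\delta'_{n_1}=T_{n_1}$. Suppose $\delta'_t=\delta_t$ on $\{N\ge t\}$. Unbiasedness at $n=t$ and $n=t+1$ gives
$$E\{(\delta'_{t+1}-\delta_{t+1})\,P(N>t\mid V_{t+1})\}=0$$
throughout the model. By completeness, $\delta'_{t+1}=\delta_{t+1}$ almost surely on $\{N>t\}$. ∎

*Proposition 2.* The accepted draw at step $t$ follows the kernel $K_t$ giving the law of $V_t$ conditional on $V_{t+1}$ and $N>t$. Since $\delta_{t+1}=K_t\delta_t$, each run has conditional mean $\delta_N$.

We claim that $E\{f(\tilde V_t);N\ge t\}=E\{f(V_t);N\ge t\}$ for all $f\ge0$. On $\{N=t\}$ the two variables agree. On $\{N>t\}$, downward induction from $n_{\max}$ gives
$$E\{f(\tilde V_t);N>t\}=E\{K_tf(\tilde V_{t+1});N>t\}=E\{K_tf(V_{t+1});N>t\}=E\{f(V_t);N>t\}.$$
At $t=n_1$, the claim shows that a single run has the law of $T_{n_1}$. The variance bound follows by conditioning on the data.

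The acceptance probability at step $t$ is $q_t=P(N>t\mid V_{t+1})$ evaluated at $\tilde V_{t+1}$. By the claim it is almost surely positive, and the expected number of draws at that step is $E(1/q_t;N>t)=P(q_t>0)\le1$. ∎
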